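# The exact radius of overconvergence of Hilbert modular sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any totally real field, any prime $p$ and any $p$-adic weight, we determine the radii $\epsilon<p/(p+1)$ to which the sheaf of Hilbert modular forms of that weight overconverges together with its Frobenius structure. The answer is an explicit condition on the weight, involving the ramification indices and residue fields above $p$. We also determine exactly when the integral subsheaf is invertible. This extends the sheaves in the comparison theorem of Birkbeck, Heuer and Williams to their optimal radius, in both the geometric and the arithmetic case.

## 1. Introduction

Let $F$ be a totally real field of degree $g$, let $p$ be a prime, and let $\mathcal O_p=\mathcal O_F\otimes\mathbb Z_p=\prod_{\mathfrak p\mid p}\mathcal O_{\mathfrak p}$. Through the Igusa tower, a continuous character $\kappa$ of $\mathcal O_p^\times$ defines a line bundle $\omega^\kappa$ on the ordinary locus of the Hilbert modular variety $\mathcal X$. The construction of eigenvarieties by Andreatta–Iovita–Pilloni [AIP1, AIP2] rests on extending this bundle to a neighbourhood $\mathcal X(\epsilon)=\{v(\mathrm{Ha})\le\epsilon\}$.

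Following Chojecki–Hansen–Johansson [CHJ], Birkbeck–Heuer–Williams [BHW] describe the sections of $\omega^\kappa$ as functions on a perfectoid cover which satisfy
$$\gamma^*f=\kappa^{-1}(c\mathfrak z+d)f. \tag{1.1}$$
The functions bounded by $1$ form an integral subsheaf $\omega^{\kappa,+}$. Their main theorem [BHW, Thms. 7.14, 9.12] identifies it Hecke-equivariantly with the integral sheaf of [AIP2], and so shows that it is invertible, provided that
$$\epsilon\le \min(1,v_\kappa)/p^4,\qquad v_\kappa=\inf_{x\in\mathcal O_p^\times}v(\kappa(x)-1). \tag{1.2}$$
For $p=2$ the denominator is $p^6$. They do this for $G=\mathrm{Res}_{F/\mathbb Q}\mathrm{GL}_2$ and for its subgroup $G^*$ of elements with rational determinant.

In this article we replace (1.2) by a necessary and sufficient condition. Throughout, $0<\epsilon<p/(p+1)$, which is the Katz–Lubin range for the canonical subgroup. Division by this subgroup is then a finite étale map $\phi:\mathcal X(\epsilon/p)\to\mathcal X(\epsilon)$.

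**Definition 1.1.** A *Frobenius structure* on a line bundle $\mathcal L$ on $\mathcal X(\epsilon)$ is an isomorphism $\phi^*\mathcal L\cong\mathcal L|_{\mathcal X(\epsilon/p)}$. The bundle $\omega^\kappa$ has one, and it is this structure which defines $U_p$. We say that $\omega^\kappa$ *overconverges to* $\mathcal X(\epsilon)$ if some line bundle with Frobenius structure on $\mathcal X(\epsilon)$ restricts to $\omega^\kappa$, with its Frobenius structure, on $\mathcal X(\epsilon_0)$ for some $\epsilon_0>0$.

For $\mathfrak p\mid p$ with ramification index $e$ and residue field $\mathbb F_q$, put
$$\delta_{\mathfrak p}=\frac{q+1}{e(q-1)}.$$
Put $\mathbf p=p$ for odd $p$, and $\mathbf p=4$ for $p=2$. In Defn. 2.2 we write down an affinoid group $\mathbb T_\epsilon\supseteq\mathcal O_p^\times$, which is a finite union of polydiscs.

**Theorem 1.2.** *For any weight $\kappa$ and any $0<\epsilon<p/(p+1)$, the following are equivalent.*

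1. *The sheaf $\omega^\kappa$ overconverges to $\mathcal X(\epsilon)$.*
2. *The character $\kappa$ extends to an analytic character of $\mathbb T_\epsilon$.*

*Suppose that $\epsilon<\frac{p-1}{p+1}$, or that $p$ is odd and $F_{\mathfrak p}\ne\mathbb Q_p$ for all $\mathfrak p\mid p$. Then they are also equivalent to the following Hölder condition.*

3. *For all $\mathfrak p\mid p$ and $0\neq x\in\mathcal O_{\mathfrak p}$, we have $v(\kappa(1+\mathbf px)-1)>\frac{\mathbf p}{p}\,\epsilon\,(v(x)+\delta_{\mathfrak p})$.*

For example, if $p$ is odd and unramified in $F$, then (3) reads
$$\epsilon<\min_{\mathfrak p\mid p}\ \frac{q-1}{q+1}\cdot\min_{x\in 1+p\mathcal O_{\mathfrak p}}v(\kappa(x)-1).$$

The weights satisfying (2) form an open subgroup $\mathcal W^*_\epsilon$ of the weight space $\mathcal W^*$ for $G^*$.

**Theorem 1.3.** *Let $\mathcal U$ be a smooth rigid space and $\kappa:\mathcal U\to\mathcal W_\epsilon^*$ a morphism.*

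1. *Formula (1.1) defines a line bundle $\omega^\kappa$ on $\mathcal X(\epsilon)\times\mathcal U$, with a Frobenius structure and a Hecke action, and an integral subsheaf $\omega^{\kappa,+}$. Over the region (1.2), these agree Hecke-equivariantly with the sheaves of [BHW] and [AIP2].*
2. *The $\mathcal O^+$-module $\omega^{\kappa,+}$ is invertible in the analytic topology if and only if $\kappa$ is trivial on the roots of unity of order prime to $p$ in $\mathcal O_p^\times$.*

Both theorems also hold for $G$, see Cor. 6.3.

### 1.1. What is new

- The radii in [AIP1, AIP2, BHW] are sufficient conditions, based on estimates for general $p$-divisible groups such as those of Fargues [Far2]. Boxer–Pilloni [BP] construct the sheaves for Shimura varieties of abelian type, on regions defined by the Hodge–Tate period. To our knowledge, neither the exact radius in the Hilbert case nor its dependence on $e$ and $q$ was known.
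- For $F=\mathbb Q$, the valuations of Hodge–Tate periods are known from Fargues [Far1] and Ye [Ye]. In that case our constant, measured on the domain $\mathcal X(\epsilon/p)$ of $\phi$, is the rate $\frac{p-1}{p(p+1)}$ conjectured by Advocaat [Adv] for the Eisenstein family. We make no claim about that family.
- In [BHW], invertibility of $\omega^{\kappa,+}$ comes from the formal models of [AIP2]. We prove it directly, on the whole range. Thm. 1.3(2) is consistent with (1.2), because $v_\kappa=0$ for the weights that it excludes.

We do not treat $\epsilon\ge p/(p+1)$, or weights of characteristic $p$.

### 1.2. The method

On the Rapoport locus, the Hodge–Tate period is $\theta(Z)$ for a Witt vector $Z$ satisfying $\varphi(Z)-Z=\mu u$. Here $u$ can be read off from the Breuil–Kisin–Fargues module. An Artin–Hasse exponential converts a bound on $u$ into a sharp bound on the distance from $\theta(Z)$ to $\mathcal O_p$ (§2). The maximum principle carries this bound to all of $\mathcal X(\epsilon)$ (§§3–4), and this gives the sheaves (§5). At the critical radius, the obstruction to overconvergence is an Artin–Schreier class, which we compute from the leading terms of $u$ (§6).

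Several tools are borrowed. The contraction in Lem. 3.2 follows Hattori [Hat], see also [Nat]. Howard [How] bounds Hodge–Tate periods by means of Breuil–Kisin–Fargues modules. Exponentials attached to Witt vectors go back to Dwork, see [Pul]. The étale trivialisation in Prop. 5.2 is as in [BP].

### 1.3. Notation

We work over a complete algebraically closed extension $L$ of $\mathbb Q_p$, with residue field $k$ and $v(p)=1$. Radii are taken in $v(L^\times)$. The letter $C$ denotes a complete algebraically closed extension of $L$, with residue field $k_C$. We write $\mathfrak m$ for the maximal ideal of $\mathcal O_C$ or of $\mathcal O_C^\flat$. The valuation of a tuple or matrix is the least valuation of its entries.

Fix elements $\varpi^r\in L^\flat$ of valuation $r$, multiplicative in $r$, with $\varpi^\sharp=p$. Put $p^r=(\varpi^r)^\sharp$. The *leading coefficient* of an element of valuation $r$ is the residue of its quotient by $p^r$ or $\varpi^r$. In $A_{\inf}=W(\mathcal O_C^\flat)$ we have $\mu=[(1,\zeta,\dots)]-1$, where $\zeta$ has order $p$. The element $\xi=\mu/\varphi^{-1}(\mu)$ generates the kernel of $\theta:A_{\inf}\to\mathcal O_C$.

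When $\mathfrak p$ is fixed, we write $\delta=\delta_{\mathfrak p}$ and $W=W(\mathbb F_q)$. We choose a uniformiser $\pi$ and put $\pi_{ne+j}=p^n\pi^j$ for $0\le j<e$. The embeddings $\iota_i:W\to\mathcal O_L$ are indexed cyclically, with $\iota_{i+1}=\iota_i^p$ on Teichmüller elements.

## 2. Weights and analytic continuation

In this section we define $\mathbb T_\epsilon$, describe its characters, and prove our main estimate on Witt vectors.

### 2.1. One variable

For $r>0$, let
$$\lambda(r)=\min_{n\ge0}(p^nr-n),\qquad w(r)=\tfrac p{p-1}-\lambda(r).$$
The function $\lambda$ is continuous, all its slopes are at least $1$, and
$$\lambda(\min(pr,r+1))=\lambda(r)+1. \tag{2.1}$$
The map $Y\mapsto\log(1+Y)$ is a finite étale cover from $\{v\ge r\}$ onto $\{v\ge\lambda(r)\}$, and likewise for open discs. For $0<\beta<p/(p-1)$ and $v(Y)>0$ we have
$$v((1+Y)^{p^n}-1)>\beta\iff p^nv(Y)>\beta\iff\lambda(v(Y))+n>\lambda(\beta). \tag{2.2}$$
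Let $B_w$ be the affinoid group with points $\mathbb Z_p+p^w\mathcal O_C$. The next lemma is classical.

**Lemma 2.1.**

1. *The character $z\mapsto(1+Y)^z$ of $\mathbb Z_p$ extends to $B_w$ if and only if $\lambda(v(Y))+w>\frac1{p-1}$.*
2. *Let $z\in C$. If the series $(1+Y)^z$ converges on $v(Y)>r$, then $z\in B_w$ for $w=\frac1{p-1}-\lambda(r)$.*

*Proof.* (1) For $w\le0$, the characters of $B_w$ are the maps $\exp(sz)$ with $v(s)+w>\frac1{p-1}$. For $w>0$, apply this to the restriction to $p^n\mathbb Z_p$, where $n=\lceil w\rceil$, and use (2.2).

(2) The series is a character of the disc. For a suitable $n\in\mathbb Z$, the character $(1+Y)^{z-n}$ kills the finite cyclic kernel of $\log$. Hence $\exp((z-n)X)$ converges on $v(X)>\lambda(r)$. ∎

### 2.2. The group $\mathbb T_\epsilon$

**Definition 2.2.** For $\mathfrak p\mid p$ and $l\ge0$, put $h_l=\epsilon(\delta+l/e)$. Let $I=I_\epsilon=\prod_{\mathfrak p}I_{\mathfrak p}$, where
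$$I_{\mathfrak p}(C)=\sum_{l\ge0}\mathfrak p^l\otimes_{\mathbb Z_p}p^{w(h_l)}\mathcal O_C .$$
We set $\mathbb T_\epsilon=\mathcal O_p^\times(1+I)\subseteq(\mathrm{Res}_{F/\mathbb Q}\mathbb G_m)^{\mathrm{an}}$.

Let $l_0$ be the least $l\ge 0$ with $h_l\ge\epsilon/(p-1)$. It does not depend on $\epsilon$. We call $\mathfrak p$ *resonant* if $h_{l_0}=\epsilon/(p-1)$. Resonance forces $2(p-1)/(q-1)\in\mathbb Z$, so that
$$q=p,\qquad e=(p-1)l_0+p+1. \tag{2.3}$$
We call $l$ *extremal* if $l_0\le l<l_0+e$, or if $\mathfrak p$ is resonant and $l=l_0+e$.

**Lemma 2.3.**

1. *We have $I_{\mathfrak p}=\bigoplus_{l=l_0}^{l_0+e-1}\pi_lW\otimes p^{w(h_l)}\mathcal O_C$. If $l$ is not extremal, then $\pi_lW\otimes p^{w(h_l)}\mathcal O_C\subseteq\mathfrak mI$.*
2. *If $l$ is extremal, then $h_l\le\frac{p+1}{p-1}\epsilon<\frac p{p-1}$, and so $w(h_l)>0$.*
3. *If $\epsilon\delta<1$, then $\log:1+I_{\mathfrak p}\to I_{\mathfrak p}$ is an isomorphism whose reduction is the identity. Otherwise $e=1$, and $\log$ is a finite étale map onto $W\otimes p^{\lambda(w(h_0))}\mathcal O_C$ whose reduction is additive.*

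*Proof.* (1) As $w$ is decreasing, $I_{\mathfrak p}$ is the sum of the modules $\pi_lW\otimes p^{w(h_l)}\mathcal O_C$. We have $h_{l+e}=h_l+\epsilon$ and $\epsilon<1$. By (2.1), the number $1+w(h_{l+e})-w(h_l)$ therefore has the same sign as $(p-1)h_l-\epsilon$.

(2) If $l<e$, then $h_l\le\epsilon(1+\frac2{e(q-1)})$. If $l\ge e$ is extremal, then $h_{l-e}\le\frac\epsilon{p-1}$.

(3) Put $\beta=\frac p{p-1}-\epsilon\delta$. Since $w(h)\ge\frac p{p-1}-h$ and the slopes of $w$ are at most $-1$, we have $w(h_l)+w(h_{l'})\ge\beta+w(h_{l+l'})$. Thus $I_{\mathfrak p}^2\subseteq p^\beta I_{\mathfrak p}$. This proves the first claim, as there $\beta>\frac1{p-1}$.

If $e\ge2$, then either $\delta\le1$, or $p=2$ and $\delta\le3/2$. In both cases $\epsilon\delta<1$. If $e=1$, then $1+I_{\mathfrak p}$ is a product of multiplicative discs, and §2.1 applies. ∎

Let $(b_s)_{1\le s\le g}$ be the basis of $\mathcal O_p$ formed by the products of $\pi^j$, for $0\le j<e$, with a basis of $W$. By the lemma,
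$$I=\bigoplus_s b_s\,p^{w_s}\mathcal O_C,\qquad\mathcal O_p+I=\prod_sB_{w_s}, \tag{2.4}$$
where each $w_s>0$ is a continuous, strictly decreasing function of $\epsilon$. Moreover $\mathcal O_p+I$ is a ring with unit group $\mathbb T_\epsilon$.

### 2.3. Its characters

An *algebraic* weight is a product $\prod_\tau\tau^{k_\tau}$ over the embeddings $\tau:F\to L$, with $k_\tau\in\mathbb Z$.

**Proposition 2.4.** *There is an open subgroup $\mathcal W^0_\epsilon\subseteq\mathcal W^*$, isomorphic to an open polydisc, such that $\mathcal W_\epsilon^*$ is a finite union of translates of $\mathcal W_\epsilon^0$ by algebraic weights. The universal character extends uniquely to $\mathbb T_\epsilon\times\mathcal W^*_\epsilon$. For fixed $\kappa$, the set of $\epsilon$ with $\kappa\in\mathcal W^*_\epsilon$ is a non-empty open interval starting at $0$.*

*Proof.* Let $\Lambda=\log\mathcal O_p^\times$ and $J=\log(1+I)$. The logarithm identifies $\Lambda+J$ with the quotient of $\mathbb T_\epsilon$ by its torsion subgroup. This is a finite subgroup of a torus, so all its characters are restrictions of algebraic weights.

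By Lem. 2.3, $J$ is the unit ball of the base change of a norm on $F\otimes\mathbb Q_p$. The lattice $\Lambda$ has a basis which is orthogonal for this norm. In that basis $\Lambda+J$ is a product of groups $B_w$. By Lem. 2.1 its characters form an open polydisc $\mathcal W^0_\epsilon$, on which the universal character is given by binomial series.

The extension is unique because $\mathcal O_p^\times$ is Zariski dense in $\mathbb T_\epsilon$. The last claim holds because the inequalities in Lem. 2.1 are strict, while $J$ varies continuously and shrinks to $0$ with $\epsilon$. ∎

**Proposition 2.5.** *Under the additional hypothesis of Thm. 1.2, conditions (2) and (3) there are equivalent.*

*Proof.* Put $h'_l=\frac{\mathbf p}ph_l$. The hypothesis gives $\epsilon\delta<1$ for all $\mathfrak p$. For $p=2$ it also gives $h_l<1$, hence $w(h_l)>1$, for extremal $l$. So for every $p$ we have $\mathcal O_p\cap I\subseteq\mathbf p\mathcal O_p$, and $h_l'<\frac p{p-1}$ for extremal $l$.

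Thus (2) says that $\chi(y)=\kappa(\exp\mathbf py)$ extends to $\mathcal O_p+\mathbf p^{-1}I$. Let $c_l=\min_{y\in\pi_lW}v(\chi(y)-1)$. By Lem. 2.1 and (2.2), this means that $c_l>h'_l$ for all $\mathfrak p$ and all $l_0\le l<l_0+e$.

The inequality then holds for every $l$. For $l<l_0$, use (2.2) and $ph'_l<h'_{l+e}$. For $l\ge l_0$, use $c_{l+e}\ge\min(pc_l,c_l+1)$ and $h'_{l+e}\le\min(ph'_l,h'_l+1)$. This is (3), because $\exp(\mathbf py)=1+\mathbf px$ with $v(x)=v(y)$. ∎

**Remark 2.6.** Let $n\ge2$. All characters of $(\mathcal O_F/p^n)^\times$ extend to $\mathbb T_\epsilon$ exactly when all $w_s>n-1$. The least $w_s$ at $\mathfrak p$ is $w(h_{e-1})$, so the condition is
$$\epsilon\Big(1+\frac2{e(q-1)}\Big)<\frac1{p^{n-2}(p-1)}\quad\text{for all }\mathfrak p.$$
For $F=\mathbb Q$ this is the classical bound $\epsilon<1/(p^{n-2}(p+1))$ for the canonical subgroup of level $n$.

### 2.4. An Artin–Schreier–Witt equation

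For $w>0$ and $z=z_0+p^wX$ with $z_0\in\mathbb Z_p$ and $X\in\mathcal O_C$, define
$$\mathrm{lt}_w(z)=\bar X\ \text{ if }w\notin\mathbb Z,\qquad\mathrm{lt}_w(z)=\bar X^p-\bar X\ \text{ if }w\in\mathbb Z.$$
This identifies $B_w/(\mathbb Z_p+p^w\mathfrak m)$ with $k_C$, and $\mathrm{lt}_{w+1}(pz)=\mathrm{lt}_w(z)$. Through (2.4) we obtain an isomorphism $\mathrm{lt}:(\mathcal O_p+I)/(\mathcal O_p+\mathfrak mI)\to k_C^g$.

We shall use the usual passage from Kummer to Artin–Schreier theory. If $|Q|\le1$, then
$$y^p=\exp(p(\zeta-1)Q)\ \Longrightarrow\ y=1+(\zeta-1)\eta,\quad|\eta|\le1,\quad\bar\eta-\bar\eta^p=\bar Q. \tag{2.5}$$

**Lemma 2.7.** *Let $h>0$ and $u=[\varpi^{-h}]u'$ with $u'\in A_{\inf}$. Let $\bar u$ be the image of $u'$ in $k_C$.*

1. *The equation $\varphi(Z)-Z=\mu u$ has a solution $Z\in[\varpi^{-h/p}]A_{\inf}$. We have $\theta(Z)\in B_{w'}$, where $w'=\frac1{p-1}-\lambda(h/p)\ge w(h)$.*
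2. *If $h<\frac p{p-1}$, then $w'=w(h)$ and $\mathrm{lt}_{w'}(\theta(Z))=c\,\bar u^{p^n}$. Here $n=\lfloor w(h)\rfloor$, and $c\in k^\times$ depends only on $h$.*

*Proof.* For $Z=[\varpi^{-h/p}]Z'$ the equation reads $\varphi(Z')-[\varpi^{h-h/p}]Z'=\mu u'$. This can be solved in $A_{\inf}$ modulo successive powers of $p$.

Let $\mathrm{AH}$ be the Artin–Hasse series. For a Witt vector $x=\sum p^j[x_j]$ with bounded coefficients, put
$$E(x)=\exp\Big(\sum_{n\ge0}\theta(\varphi^nx)\frac{Y^{p^n}}{p^n}\Big)=\prod_{j\ge0}\mathrm{AH}(x_j^\sharp Y)^{p^j}.$$
The map $E$ turns sums into products, and it sends $[\varpi^{-r}]A_{\inf}$ into $\mathcal O_C[[p^{-r}Y]]$.

Since $\theta(\varphi^n\mu)=0$ for all $n\ge0$, every $\theta(\varphi^nZ)$ equals $z=\theta(Z)$. Thus $\mathrm{AH}(Y)^z=E(Z)$ converges on $v(Y)>h/p$. As $\mathrm{AH}-1$ is an automorphism of this disc, Lem. 2.1(2) gives (1).

For (2), we have $w'=w(h)$ by (2.1). Write $Z=\varphi^{-1}(\mu u)+\varphi^{-1}(Z)$ and $Y=p^{h/p}S$. Then
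$$\mathrm{AH}(Y)^z=\exp((\zeta-1)aS)\cdot E(\varphi^{-1}Z),\qquad a=\theta(\varphi^{-1}u'),$$
and the last factor is a unit of $\mathcal O_C\langle S\rangle$.

Write $z=z_0+p^{w'}X$. Then $\mathrm{AH}(Y)^{p^{w'}X}=\exp((\zeta-1)XQ)$, where $Q\in\mathcal O_L\langle S\rangle$ has reduction $c_1S^{p^n}+c_2S^{p^{n+1}}$. Here $c_2\ne0$, and $c_1\ne0$ exactly when $w'\in\mathbb Z$. It follows that $\exp((\zeta-1)(XQ-aS))$ lies in $\mathcal O_C\langle S\rangle$. By (2.5), $\bar X\bar Q-\bar aS=\eta-\eta^p$ for a polynomial $\eta$. This forces
$$c_1^p\bar X^p+c_2\bar X=\bar a^{p^{n+1}}=\bar u^{p^n}.$$
If $w'\in\mathbb Z$, we may replace $(z_0,X)$ by $(z_0-p^{w'},X+1)$, so $c_1^p=-c_2$. ∎

## 3. Hilbert modular varieties and the anticanonical locus

In this section we set up the anticanonical locus on the whole range $\epsilon<p/(p+1)$.

### 3.1. Recollections

Let $\mathcal X$ be the analytic $\mathfrak c$-polarised Hilbert modular variety for $G^*$, of tame level $\mu_N$ with $N\ge4$ prime to $p$. Let $\mathfrak X$ be the $p$-adic completion of its Deligne–Pappas model. Points outside the generic fibre of $\mathfrak X$ are ordinary.

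The special fibre of $\mathfrak X$ is normal. The Rapoport locus, where $\omega_A$ is locally free over $\mathcal O_F\otimes\mathcal O$, is smooth, and its complement in the special fibre has codimension at least $2$ [DP]. The ordinary locus is dense [Yu]. A *Rapoport point* is a $C$-point of $\mathcal X$ which specialises to the Rapoport locus.

Write $T=T_A=T_pA^\vee$, with its Hodge–Tate map $\mathrm{HT}:T\to\omega_A$. By [BHW, §5] there is a perfectoid pro-étale $G^*(\mathbb Z_p)$-torsor $\mathcal X_\infty\to\mathcal X$ carrying an $\mathcal O_p$-basis $m_1,m_2$ of $T$. Put $\mathfrak s=\mathrm{HT}(m_1)$. Where $\mathfrak s$ generates $\omega_A[1/p]$ over $F\otimes\mathcal O$, the period is $\mathfrak z=-\mathrm{HT}(m_2)/\mathfrak s$, and $\gamma^*\mathfrak s=(c\mathfrak z+d)\mathfrak s$. Ordinary points have period in $\mathbb P^1(\mathcal O_p)$.

**Lemma 3.1.**

1. *Every connected component of a finite étale cover of $\mathcal X(\epsilon)$ meets the ordinary locus.*
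2. *Let $\mathcal V(\epsilon)$ be the part of $\mathcal X(\epsilon)$ over an affine open $\mathrm{Spf}\,R\subseteq\mathfrak X$ trivialising $\omega_A$. Let $f$ be a function on its preimage in $\mathcal X_\infty$. If $|f|\le1$ at all Rapoport points, then $|f|\le1$ everywhere.*

*Proof.* The affinoid $\mathcal V(\epsilon)$ is the generic fibre of $R\langle y\rangle/(y\widetilde{\mathrm{Ha}}-p^\epsilon)$. Its canonical reduction is finite over $S=\mathrm{Spec}\,R_k[y]/(y\,\mathrm{Ha})$, and both have pure dimension $g$. So every connected component of $\mathcal V(\epsilon)$ specialises onto a union of irreducible components of $S$, and Shilov points specialise to generic points of $S$.

(1) Let $\epsilon_0$ be the minimum of $v(\widetilde{\mathrm{Ha}})$ on a component of $\mathcal V(\epsilon)$. If $\epsilon_0>0$, we obtain a component of $\mathcal V(\epsilon_0)$ on which $|y|=1$. This is impossible, because every irreducible component of $S$ meets $\{y=0\}$. Finally, components of a finite étale cover surject onto components of the base.

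(2) The generic points of $S$ lie over points of codimension at most $1$ in $\mathrm{Spec}\,R_k$. So the Shilov points of $\mathcal V(\epsilon)$, and of its finite étale covers, are Rapoport points. On the universal pro-finite-étale cover of a component, which is affinoid perfectoid [SW, Lem. 10.1.6], $f$ is a uniform limit of functions on such covers. The maximum principle for these functions gives the claim. ∎

### 3.2. Breuil–Kisin–Fargues modules

Let $A$ have good reduction over $\mathcal O_C$. Dieudonné theory [SW, Thms. 14.4.1, 17.5.2] functorially attaches to $A^\vee[p^\infty]$ a free $A_{\inf}$-module $M$ of rank $2g$ and a linear map $V:M\to\varphi^*M$. They have the following properties.

- We have $M/\xi=H^1_{\mathrm{dR}}(A)$, and $V$ and $\varphi(\xi)V^{-1}$ lift Verschiebung and Frobenius.
- The image of $V$ is the Frobenius twist of the preimage of $\omega_A$ in $M$.
- We have $T=\{m\in M: Vm=1\otimes m\}$, and this spans $M\otimes W(C^\flat)$. The map $T\to M/\xi$ is $\mathrm{HT}$.

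Choose a basis of $M$ whose first $g$ vectors lift a basis of $\omega_A$. Then there is a block matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_{2g}(A_{\inf})$ such that $T$ consists of the vectors $(x,\xi x')$ with
$$\varphi(x)=ax+\xi bx',\qquad\varphi(x')=cx+\xi dx'. \tag{3.1}$$
The Hodge–Tate map is $\theta(x)$, and $a$ lifts the Hasse–Witt matrix. The space $T/p$ is the set of solutions of (3.1) over $\mathcal O_C^\flat$.

**Lemma 3.2.** *Suppose that $t=v(\mathrm{Ha}(A))<p/(p+1)$. There is a $g$-dimensional subspace $T^c\subseteq T/p$ with the following property. Take a $\mathbb Z_p$-basis of $T$ whose last $g$ vectors reduce into $T^c$. Then the images of the first $g$ vectors span a submodule $N\subseteq\omega_A$ of colength $t/(p-1)$, and the images of the others lie in $\mathfrak mN$.*

*Proof.* We compute modulo $p$. We have $v(a^{-1})\ge-t$ and $p(1-t)>t$. Hence
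$$\beta\mapsto a^{-1}\big(\varphi(\beta)(c\beta+\xi d)-\xi b\big)$$
is a contraction on the matrices with $v(\beta)\ge1-t$. Let $\beta$ be its fixed point. For $y=x-\beta x'$, the system (3.1) becomes
$$\varphi(y)=a'y,\qquad\varphi(x')=cy+d'x',\qquad a'=a-\varphi(\beta)c,\quad d'=c\beta+\xi d.$$
Here $v(\det a')=t$ and $v(d')\ge1-t$. Let $T^c=\{y=0\}$. It has dimension $g$, and its elements satisfy $v(x')\ge\frac{1-t}{p-1}$ and $v(x)\ge\frac{p(1-t)}{p-1}$.

Let $X,X',Y$ be the matrices formed by the first $g$ basis vectors. Then $v(\det Y)=\frac t{p-1}$. The matrix $\gamma=X'Y^{-1}$ satisfies $\varphi(\gamma)a'=c+d'\gamma$, so $v(\gamma)\ge\min(-\frac tp,\frac{1-2t}{p-1})=-\frac tp$. Thus $v(\beta\gamma)>0$. As $X=(1+\beta\gamma)Y$, we get $v(\det X)=\frac t{p-1}$ and
$$\varphi(X)=(1+\varphi(\beta\gamma))\,a'\,(1+\beta\gamma)^{-1}X. \tag{3.2}$$
The lemma follows because $\frac t{p-1}<\min(1,\frac{p(1-t)}{p-1})$. ∎

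### 3.3. The anticanonical locus

By the lemma, the kernel of $\mathrm{HT}\otimes C$ lies in the open residue ball of the point $T^c$ of the Grassmannian. These balls are disjoint, so $T^c$ is unique and locally constant over $\mathcal X(\epsilon)$. By Lem. 3.1(1) it is a free $\mathcal O_F/p$-submodule of rank one, since this holds at ordinary points.

**Definition 3.3.** A vector $m\in T$ is *anticanonical* if it generates $(T/p)/T^c$ over $\mathcal O_F$. Let $\mathcal X_\infty(\epsilon)_a$ be the locus over $\mathcal X(\epsilon)$ where $m_1$ is anticanonical. Let $H\subseteq A[p]$ be the annihilator of $T^c$. Let $\mathcal X_0(p)(\epsilon)_a$ be the finite étale cover of $\mathcal X(\epsilon)$ parametrising $\mathcal O_F$-stable complements $D$ of $H$.

By Lem. 3.2, $\mathfrak z$ is defined on all of $\mathcal X_\infty(\epsilon)_a$. On $\mathcal X(\epsilon')$ with $\epsilon'<1/2$, there is a canonical subgroup which lifts the kernel of Frobenius modulo $p^{1-\epsilon'}$ [Sch, Cor. III.2.6]. It equals $H$, again by Lem. 3.1(1). In particular
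$$A/H\equiv A^{(p)}\pmod{p^{1-\epsilon'}}. \tag{3.3}$$

**Lemma 3.4.**

1. *The map $A\mapsto(A/H,A[p]/H)$ is an isomorphism $\mathcal X(\epsilon/p)\to\mathcal X_0(p)(\epsilon)_a$. So $\phi$ is finite étale and surjective.*
2. *Let $(A,D)\in\mathcal X_0(p)(\epsilon)_a$ and $\mathfrak a\mid p$. Then $A'=A/D[\mathfrak a]$ has $v(\mathrm{Ha}(A'))\le\epsilon$, and the inclusion $T_{A'}\subseteq T_A$ preserves anticanonical vectors.*

*Proof.* (1) The map is well defined by (3.3) and Lem. 3.1(1). Consider the open locus in the target where $v(\mathrm{Ha}(A/D))<\frac1{p+1}$ and $A[p]/D$ is canonical. On it, (3.3) gives $v(\mathrm{Ha}(A/D))\le\epsilon/p$. So the locus is also closed. It contains the ordinary points, so it is everything. Hence $(A,D)\mapsto A/D$ is an inverse.

(2) Consider the open locus where $v(\mathrm{Ha}(A'))<\frac p{p+1}$ and the second assertion holds. There $\omega_{A'}\subseteq\omega_A$ contain the same module $N$, so $v(\mathrm{Ha}(A'))\le\epsilon$ by Lem. 3.2. We conclude as in (1). ∎

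## 4. The image of the Hodge–Tate period map

In this section we bound $\mathfrak z$, first at Rapoport points and then everywhere.

### 4.1. Rapoport points

Fix $\mathfrak p$ and put $\mathbb A=A_{\inf}\otimes_{\mathbb Z_p}\mathcal O_{\mathfrak p}$, with $\varphi$ acting on the first factor. Every element of $W(C^\flat)\otimes\mathcal O_{\mathfrak p}$ is uniquely a sum $y=\sum_l\pi_l[y_l]$ with $y_l=(y_{l,i})_i\in C^\flat\otimes\mathbb F_q$. We have $\varphi(y)_{l,i}=y_{l,i-1}^p$.

The elements with $v(y_l)+lr\ge0$ for all $l$ form a subring $R_r$. In it, any element with $y_0=1$ is a unit, and $\varphi(R_{r/p})=R_r$. The map $\theta$ extends continuously to the ring of elements with $v(y_l)+l/e\to\infty$.

At a Rapoport point of $\mathcal X(\epsilon)$, the module $M_{\mathfrak p}$ is free of rank $2$ over $\mathbb A$. We can then write its part of (3.1) with $a,b,c,d,x,x'\in\mathbb A$. Put $\partial=ad-bc$ and $t_i=v(a_{0,i})$, so that $e\sum_it_i\le\epsilon$.

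Let $(x,x')$ and $(y,y')$ correspond to a basis $m_1,m_2$ of $T_{\mathfrak p}$, with $m_1$ anticanonical. Put
$$\alpha_i=v(x_{0,i}),\qquad\alpha=\frac{q\epsilon}{p(q-1)e},\qquad\rho=\begin{cases}\epsilon/e&\text{if }e\ge2,\\ p\alpha&\text{if }e=1.\end{cases}$$
Note that $\rho/p<1/e$.

**Lemma 4.1.**

1. *We have $x_{0,i-1}^p\in a_{0,i}x_{0,i}(1+\mathfrak m)$. Hence $\alpha_i=\sum_{n\ge1}p^{-n}t_{i+n}\le\alpha$, and $\alpha_i+p\alpha_{i-1}\le\delta\epsilon$.*
2. *The element $x/[x_0]$ is a unit of $R_{\rho/p}$.*
3. *The element $Z=y/x$ satisfies $\varphi(Z)-Z=\mu u$, where*
$$u=\frac{\nu b}{x\,\varphi(x)},\qquad\nu\in\mathbb A^\times,\quad\varphi(\nu)=\partial\nu.$$
*Moreover $v(u_l)\ge-\delta\epsilon-l\rho$ for all $l$.*

*Proof.* (1) The proof of Lem. 3.2 now takes place in the commutative ring $\mathbb A/p$, and (3.2) gives the first claim. So $p\alpha_{i-1}=t_i+\alpha_i$, which gives the formula for $\alpha_i$. In $\alpha_i+p\alpha_{i-1}=t_i+2\alpha_i$, the coefficient of $t_i$ is $\frac{q+1}{q-1}$. The coefficient of every other $t_j$ is at most $\frac q{q-1}$.

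(2) For $e=1$ this follows from $\alpha_i\le\rho/p$. Let $e\ge2$. Then $\alpha_i\le\rho$ and $t_i\le\rho$, so $x/[x_0]$ and $a/[a_0]$ lie in $R_\rho$. Also $\xi\in[\varpi^\epsilon]R_\rho$ and $t_i+\alpha_i\le p\alpha\le\epsilon$. Dividing the first equation of (3.1) by $[a_0x_0]$ shows that $\varphi(x/[x_0])\in R_\rho$.

(3) By (3.1), $\varphi$ multiplies $xy'-x'y$ by $\xi\partial$. So $\nu=(xy'-x'y)/\varphi^{-1}(\mu)$ is a unit of $W(C^\flat)\otimes\mathcal O_{\mathfrak p}$ with $\varphi(\nu)=\partial\nu$. This equation has a solution in $\mathbb A^\times$, and unit solutions are unique up to $\mathcal O_{\mathfrak p}^\times$. Hence $\nu\in\mathbb A^\times$. Now
$$x\varphi(y)-y\varphi(x)=\xi b(xy'-x'y)=\mu\nu b.$$
The bound on $u$ follows from (1) and (2). ∎

**Proposition 4.2.** *The period $\mathfrak z$ maps $\mathcal X_\infty(\epsilon)_a$ into $\mathcal O_p+I$. In particular, $\mathrm{HT}(m')/\mathrm{HT}(m)\in\mathbb T_\epsilon$ for any two anticanonical vectors $m,m'$.*

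*Proof.* By (2.4), $\mathcal O_p+I$ is cut out in affine space by finitely many inequalities $|P|\le1$ with $P$ a polynomial. By Lem. 3.1(2) it suffices to treat Rapoport points. There the $\mathfrak p$-component of $\mathfrak z$ is $-\theta(Z)$.

Apply Lem. 2.7, in a basis of $W$, to solve $\varphi(Z_l)-Z_l=\mu[u_l]$ with $h=\delta\epsilon+l\rho$. Since $\rho/p<1/e$, the sum $\sum\pi_lZ_l$ converges in the domain of $\theta$. It differs from $Z$ by an element fixed by $\varphi$, that is, by an element of $\mathcal O_{\mathfrak p}$.

If $e\ge2$ or $l=0$, then $h=h_l$, so $\theta(Z_l)\in W+W\otimes p^{w(h_l)}\mathcal O_C$. If $e=1$, the numbers $r_l=(\delta\epsilon+l\rho)/p$ satisfy $r_{l+1}<\min(pr_l,r_l+1)$, because $\rho<\delta\epsilon$ and $\rho<p$. By (2.1), the terms with $l\ge1$ then lie in $\mathcal O_{\mathfrak p}+\mathfrak mI$.

This proves the proposition. Together with Lem. 2.3(1), it also shows that at Rapoport points
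$$\theta(Z)\equiv\sum_{l\text{ extremal}}\pi_l\,\theta(Z_l)\pmod{\mathcal O_{\mathfrak p}+\mathfrak mI}. \tag{4.1}$$
∎

### 4.2. The size of the canonical differential

The next result is our input for the integral sheaves.

**Proposition 4.3.** *Let $A$ be a point of $\mathcal X(\epsilon)$ with good reduction over a complete field $E$, where $L\subseteq E\subseteq C$. Let $s=\mathrm{HT}(m)$ with $m$ anticanonical. Let $s_\tau\in C$ be the coordinates of $s$ in $E$-bases of the lines $\omega_\tau=\omega_A\otimes_\tau E$. If $\tau,\tau':F_{\mathfrak p}\to L$ lie over $\iota_i,\iota_{i-1}$ respectively, then $s_{\tau'}^p/s_\tau\in E^\times(1+\mathfrak m)$.*

*Proof.* If $e=1$, the Rapoport condition at $\mathfrak p$ is automatic. The claim is then Lem. 4.1(1), because $a_{0,i}$ reduces to a partial Hasse invariant, which lies in $\mathcal O_E/p$.

Let $e\ge2$. We claim that every $\eta\in\omega_{A,\mathfrak p}$ can be written as
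$$\eta=\Big(\sum_{j<e}\pi^jy_j\Big)s,\qquad y_j\in W\otimes C,\quad v(y_j)\ge-\alpha-j\rho/p. \tag{4.2}$$
At Rapoport points this follows from Lem. 4.1. In general, extend $\eta$ locally on $\mathfrak X$ and apply Lem. 3.1(2) to the coordinates of $\eta/\mathfrak s$.

Normalise the bases so that each coordinate map $\omega_A\to\mathcal O_E$, $\eta\mapsto\eta_\tau$, is surjective. Choose $\eta\in\omega_{A,\mathfrak p}$ over $\mathcal O_E$ with $\eta_\tau=1$. Our range for $\epsilon$ gives
$$\epsilon\big(\tfrac1{p-1}+\tfrac1p\big)<1, \tag{4.3}$$
so $\alpha+\rho/p<1/e$. The terms of (4.2) with $j\ge1$ therefore have positive valuation at $\tau$. As $v(s_\tau)\ge0$, we get $y_{0,i}\in s_\tau^{-1}(1+\mathfrak m)$, and so $v(s_\tau)\le\alpha$. The same bound holds for $\tau'$. If $q=p$, then integrality of $\eta_{\tau'}$ gives $v(s_{\tau'})\ge v(s_\tau)$, and equality follows by symmetry.

Compose the Hasse–Witt map with the Frobenius twist of the $\tau'$-coordinate, and lift the result to a linear form $\ell:\omega_A\to\mathcal O_E$. By (3.1), $\ell(\mathrm{HT}(m'))\equiv\mathrm{HT}(m')_{\tau'}^p\bmod p$ for all $m'\in T$. Applying this to the elements of $\mathcal O_{\mathfrak p}m$, we find from (4.2) that
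$$\ell(\eta)\in\frac{s_{\tau'}^p}{s_\tau}(1+\mathfrak m)+p^{1-\alpha-(e-1)\rho/p}\mathcal O_C.$$

The number $v(s_{\tau'}^p/s_\tau)+\alpha$ is at most $p\alpha$ if $q=p$, and at most $(p+1)\alpha$ if $q>p$. In both cases it is at most $\frac p{p-1}\rho$. By (4.3), $\rho(\frac p{p-1}+\frac{e-1}p)<1$. So the error term is smaller than the main term. Since $\ell(\eta)\in E$, the proposition follows. ∎

### 4.3. A chart

On an open subset of the Rapoport locus, fix an $\mathcal O_F\otimes\mathcal O$-basis of $H^1_{\mathrm{dR}}$ whose first vector generates $\omega_A$. Modulo $p$, Verschiebung is given by the row $(a,b)$, and Frobenius by the column $(-b,a)/\partial$. So the reductions of $a,b,\partial$ are regular functions.

**Lemma 4.4.** *There is a $k$-point $P$ of the Rapoport locus at which $b$ is a unit and the $g$ functions $a_{l,i}$, for all $\mathfrak p$, all $i$ and all $l<e$, form a regular system of parameters.*

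*Proof.* Take a supersingular elliptic curve, tensor it with $\mathcal O_F$, and adjust the polarisation module by an isogeny of degree prime to $pN$. At the resulting point $a=0$, so $b$ is a unit. By Grothendieck–Messing theory, first order deformations move $\omega_A$ to the line spanned by $(1,\varepsilon)$, where $\varepsilon$ is an arbitrary infinitesimal element of $\mathcal O_F\otimes k$. This changes $a$ to $b\varepsilon$. ∎

## 5. Geometric overconvergent Hilbert modular forms

In this section we prove Thm. 1.3, and with it the implication (2)⇒(1) of Thm. 1.2. Let $\kappa:\mathcal U\to\mathcal W^*_\epsilon$ be as in Thm. 1.3.

### 5.1. Definition and comparison

**Definition 5.1.** A section of $\omega^\kappa$ over an open subset of $\mathcal X(\epsilon)\times\mathcal U$ is a function $f$ on its preimage in $\mathcal X_\infty(\epsilon)_a\times\mathcal U$ which satisfies (1.1) for all $\gamma\in G^*(\mathbb Z_p)$, on the open and closed locus where both sides are defined. The subsheaf $\omega^{\kappa,+}$ consists of the $f\in\mathcal O^+$.

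The factor $\kappa(c\mathfrak z+d)$ makes sense by Props. 2.4 and 4.2, and it has absolute value $1$. Equivalently, $f$ is a function of $A$ and of an anticanonical vector $m$, such that
$$f(A,m')=\kappa\big(\mathrm{HT}(m')/\mathrm{HT}(m)\big)^{-1}f(A,m). \tag{5.1}$$

**Proposition 5.2.** *Thm. 1.3(1) holds. The formation of $\omega^\kappa$ commutes with pullback in $\mathcal U$ and with products of weights. For an algebraic weight, $\omega^\kappa=\bigotimes_\tau\omega_\tau^{k_\tau}$.*

*Proof.* Locally on $\mathcal X_\infty(\epsilon)_a$, functions of finite level are dense. So we can find a section $s'$ of $\omega_A$ on an open subset at finite level with $s'/\mathfrak s\in1+I$. Then $\kappa(s'/\mathfrak s)$ is a unit of $\mathcal O^+$ which satisfies (1.1) for the corresponding level subgroup.

The invariants of $\mathcal O$ and $\mathcal O^+$ under this subgroup are the structure sheaves at finite level [BHW, Lem. 3.7]. Thus on the étale site, Defn. 5.1 gives locally free sheaves of rank one, with generators of absolute value $1$. By étale descent, $\omega^\kappa$ is an analytic line bundle. The compatibilities are clear on these generators. In the algebraic case, $\otimes\eta_\tau^{k_\tau}$ corresponds to $\prod(\eta_\tau/\mathfrak s_\tau)^{k_\tau}$.

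Isogenies of degree prime to $p$, and the isogenies of Lem. 3.4(2), preserve anticanonical vectors and the ratios in (5.1). This gives the isomorphisms over the Hecke correspondences which define $T_{\mathfrak a}$ and $U_{\mathfrak p}$, as in [BHW, §10]. For $A\to A/D$, it gives the Frobenius structure. All these isomorphisms preserve $|f|$.

For small radius, the restriction of our étale sheaf to anticanonical level $\Gamma_0^*(p^n)$ is by definition the sheaf $\omega_n^{\kappa,+}$ of [BHW, Defn. 6.5]. Their sheaf at tame level is the transport of $\omega_1^{\kappa,+}$ along Lem. 3.4(1), and the Frobenius structure identifies it with ours. The comparison with [AIP2] on the region (1.2) is then [BHW, Thm. 7.14]. ∎

The extension that we have constructed is the only possible one.

**Lemma 5.3.** *Let $\mathcal L,\mathcal L'$ be line bundles with Frobenius structure on $\mathcal X(\epsilon)$. A Frobenius-compatible isomorphism between them over $\mathcal X(\epsilon_0)$, for $\epsilon_0>0$, extends uniquely to one over $\mathcal X(\epsilon)$.*

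*Proof.* By Lem. 3.1(1), an identity between maps of line bundles on a finite étale cover of any $\mathcal X(\epsilon')$ can be checked on the ordinary locus. Let $\epsilon_1=\min(\epsilon,p\epsilon_0)$. The given isomorphism yields $\phi^*\mathcal L\cong\phi^*\mathcal L'$ on $\mathcal X(\epsilon_1/p)$. This respects the descent data for $\phi$, because it does so on the ordinary locus. So it descends to $\mathcal X(\epsilon_1)$, and we iterate. ∎

### 5.2. The integral sheaf

*Proof of Thm. 1.3(2).* The absolute value $|f|$ of a section is well defined on $\mathcal X(\epsilon)\times\mathcal U$. Étale locally, it is the absolute value of an analytic function. If $|f|=1$ at a point, then $f$ generates $\omega^{\kappa,+}$ near that point. Conversely, a local generator has $|f|=1$ at all classical points, where sections can be rescaled by $L^\times$, and hence everywhere.

Suppose that $\kappa$ is trivial on the roots of unity of order prime to $p$. Over $\mathcal X(0)$ the sheaf is invertible by [BHW, Thm. 7.14]. Take any other point, with completed residue field $E$, and let $C$ be a completed algebraic closure of $E$.

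Fix an anticanonical vector $m$. For each $\kappa'\in\mathcal W^*_\epsilon(E)$, evaluation at $(A,m)$ identifies the fibre of $\omega^{\kappa'}$ with an $E$-line in $C$. Call $\kappa'$ *good* if this line meets $1+\mathfrak m$. The good weights form a group. Elements of $1+\mathfrak m$ are units for the valuations of higher rank as well, so it suffices to show that the value of $\kappa$ at our point is good.

First let $\kappa'\in\mathcal W_\epsilon^0(E)$. There is a map from the closed unit disc over $E$ to this polydisc which sends $0$ to the trivial weight and $1$ to $\kappa'$. The pullback of the universal line bundle to the disc is free. A generator evaluates at $(A,m)$ to a unit $f\in C\langle S\rangle^\times$. Then $f(0)\in E$ and $f(1)/f(0)\in1+\mathfrak m$, so $\kappa'$ is good.

Next, the weights $\tau'^p/\tau$ of Prop. 4.3 are good. They generate the group of algebraic weights which are trivial on the roots of unity of order prime to $p$. Since $\mathcal W^0_\epsilon$ is trivial on all roots of unity, Prop. 2.4 shows that $\kappa$ is good.

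Conversely, suppose that $\omega^{\kappa,+}$ is invertible. We may assume that $\mathcal U$ is a point. By Prop. 2.4 and the first part, we may also assume that $\kappa$ is algebraic. Fix $\mathfrak p$ and $i$, and write $\kappa=\iota_i^n$ on $\mu_{q-1}\subseteq\mathcal O_{\mathfrak p}^\times$.

By Lem. 4.4 there is an open disc of Rapoport points whose coordinate $t$ lifts $a_{0,i}$, and on which all the other $a_{0,j}$, for all primes, are units. Consider the annulus $0<v(t)<\epsilon/e$ in this disc. By Lem. 4.1(1), we have $v(\mathfrak s_\tau)=\frac{p^j}{q-1}v(t)$ for $\tau$ over $\iota_{i+j}$ with $1\le p^j<q$. For $\tau$ over another prime, $v(\mathfrak s_\tau)=0$.

So a generator of $\omega_A$ gives a nowhere vanishing section $f$ with $v(f)=-\frac{n'}{q-1}v(t)$, where $n'\equiv n\bmod q-1$. Any neighbourhood of a rank two point on the skeleton contains a smaller annulus. Hence $\omega^{\kappa,+}$ has a generator on such an annulus, and dividing $f$ by it gives an analytic unit of slope $-n'/(q-1)$. Slopes of units are integers, so $q-1$ divides $n$. ∎

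## 6. Optimality of the radius

In this section we prove the implication (1)⇒(2) of Thm. 1.2, and then pass to $G$. Suppose that $\mathcal L$ is an extension of $\omega^\kappa$ to $\mathcal X(\epsilon)$ as in Defn. 1.1, but that $\kappa\notin\mathcal W^*_\epsilon$.

### 6.1. The obstruction

Enlarge $L$ so that $v(L^\times)=\mathbb R$. By Prop. 2.4 we may decrease $\epsilon$ so that $\kappa\in\mathcal W^*_{\epsilon'}$ for all $\epsilon'<\epsilon$, while still $\kappa\notin\mathcal W^*_\epsilon$. Then $\kappa$ is a character of
$$\mathbb T^-=\bigcup_{\epsilon'<\epsilon}\mathbb T_{\epsilon'}=\mathcal O_p^\times(1+\mathfrak mI).$$
After twisting $\kappa$ and $\mathcal L$ by an algebraic weight, we may assume that $\kappa$ kills the torsion of $\mathbb T^-$.

Since $\mathbb T_\epsilon^p\subseteq\mathbb T^-$, we have $\kappa^p\in\mathcal W^*_\epsilon$. Let
$$\widetilde{\mathbb T}=\{(t,y): t\in\mathbb T_\epsilon,\ y^p=\kappa(t^p)\}.$$
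We embed $\mathbb T^-$ in this group by $t\mapsto(t,\kappa(t))$.

**Lemma 6.1.** *There is a non-zero linear form $\Psi$ on $k^g$ and an isomorphism, functorial in $C$,*
$$\widetilde{\mathbb T}(C)/\mathbb T^-(C)\cong\{(X,\eta)\in k_C^g\times k_C:\eta^p-\eta=\Psi(X)\},$$
*under which $(1+z,y)$, for $z\in I$, has first coordinate $\mathrm{lt}(z)$.*

*Proof.* On $1+\mathfrak mI$, the character $\kappa$ factors through $\log$. So it equals $\exp((\zeta-1)\ell(\log t))$, for a linear form $\ell$ bounded by $1$ on $\log(1+I)$. By Lem. 2.3(3), $\ell\circ\log$ reduces to an additive polynomial $Q$ on $I/\mathfrak mI=\mathbb G_a^g$.

By (2.5), the part of $\widetilde{\mathbb T}$ over $1+I$ reduces onto the algebraic group $\mathcal G=\{\eta-\eta^p=Q\}$, with kernel $1+\mathfrak mI$. Let $\Phi\subseteq\mathcal G(k)$ be the image of $\mathcal O_p^\times\cap(1+I)$. Then $\widetilde{\mathbb T}/\mathbb T^-=\mathcal G/\Phi$.

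The group $\Phi$ projects isomorphically onto $\prod_{w_s\in\mathbb Z}\mathbb F_p\subseteq\mathbb G_a^g$, which is the kernel of $\mathrm{lt}$. So $\mathrm{lt}$ makes $\mathcal G/\Phi$ an extension of $\mathbb G_a^g$ by $\mathbb Z/p$. Every such extension is the pullback of the Artin–Schreier isogeny along a linear form $\Psi$ [Ser, §8.3].

If $\Psi=0$, then $\mathcal G\to\mathbb G_a^g$ has a homomorphic section whose image contains $\Phi$. By Hensel's lemma, this lifts to an analytic $p$-th root of $\kappa^p$ on $1+I$. The root agrees with $\kappa$ on $\mathbb T^-\cap(1+I)$, and it is a character by the identity theorem. So $\kappa$ extends to $\mathbb T_\epsilon$, contrary to our assumption. ∎

### 6.2. A generic point

Fix $\mathfrak p$ and $i$, to be chosen in §6.3, and put $j=i-1$. Let $\mathcal Z$ be the component through $P$ of the divisor $a_{0,j}=0$ of Lem. 4.4. Let $t$ be a lift of $a_{0,j}$.

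Let $A'$ be the Gauss point with $v(t)=\epsilon/(pe)$ above the generic point of $\mathcal Z$. It lies in $\mathcal X(\epsilon/p)$. Its completed residue field $E$ has residue field $k(\mathcal Z)(\bar t)$, where the leading coefficient $\bar t$ of $t$ is transcendental over $k(\mathcal Z)$.

Let $C$ be a completed algebraic closure of $E$. Inside $k_C$, let $k_0$ be the algebraic closure of $k(\mathcal Z)$. Put $S=\bar t^{\,p/(q-1)}$, and let $\Omega$ be the perfect closure of $k_0(S)$.

**Lemma 6.2.** *Let $E'/E$ be the field of definition of the points of $H^\vee_{\mathfrak p}$, where $H$ is the canonical subgroup of $A'$. Then the residue field of $E'$ is contained in $\Omega$.*

*Proof.* We have $[E':E]\le|(\mathcal O_{\mathfrak p}/p)^\times|=(q-1)q^{e-1}$. Use the notation of §4.1 for $A'$, with a basis lifting that of §4.3. Modulo $p^{1-\epsilon/p}$, the element $\theta(x)$ is a value of the Hodge–Tate map of $H^\vee$. So it is defined over $\mathcal O_{E'}$.

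For $l<e$ and any index $n$, (3.1) gives
$$x_{l,n-1}^p\equiv\sum_{r=0}^la_{r,n}\,x_{l-r,n}\pmod\varpi.$$
Since $a_{0,j}\in\mathfrak m$, induction on $l$ shows that all these $x_{l,n}$ lie in $\mathfrak m$.

We have $\alpha_j=v(t)/(q-1)\le v(t)$, and the elements $a_{1,j}$ and $a_{0,n}$ for $n\ne j$ are units. A second induction on $l$ now shows that $v(x_{l,n})=\alpha_n/q^l$. Indeed, for $l\ge1$, run through $n=j,j-1,\dots$ in turn. The dominant term on the right is $a_{1,j}x_{l-1,j}$ for $n=j$, and $a_{0,n}x_{l,n}$ for $n\ne j$.

It follows that the leading coefficients satisfy $\bar x_{l,j}^{\,q}\in k(\mathcal Z)^\times\bar x_{l-1,j}$ and $\bar x_{0,j}^{\,q-1}\in k(\mathcal Z)^\times\bar t$. So $\bar x_{e-1,j}$ lies in $\Omega$ and has degree $(q-1)q^{e-1}$ over $k(\mathcal Z)(\bar t)$. It lies in the residue field of $E'$, and by the degree bound it generates that field. ∎

Let $A=\phi(A')\in\mathcal X(\epsilon)(E)$. Let $m_1\in T_{A'}\subseteq T_A$ be anticanonical, and let $m_2\in T_{A,\mathfrak p}$ lift a generator of $T^c_{\mathfrak p}$. Put $z=\mathrm{HT}(m_2)/\mathrm{HT}(m_1)$. By Lem. 3.2 and Prop. 4.2, we have $z\in p\mathcal O_{\mathfrak p}+I$. We now use $\mathcal L$ to show that
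$$\Psi(\mathrm{lt}(z))=\eta^p-\eta\quad\text{for some }\eta\in\Omega. \tag{6.1}$$

By Lem. 5.3, we have compatible identifications $\mathcal L=\omega^\kappa$ on $\mathcal X(\epsilon/p)$ and $\mathcal L^p=\omega^{\kappa^p}$ on $\mathcal X(\epsilon)$. An anticanonical vector $m\in T_A$ determines the point of $\phi^{-1}(A)$ with Tate module $\mathcal O_pm+pT_A$. Evaluation at $m$ trivialises $\omega^\kappa$ at that point. Through the Frobenius structure we obtain a basis $[m]$ of $\mathcal L_A\otimes_EC$, and $\sigma[m]=[\sigma m]$ for all $\sigma\in\mathrm{Gal}(\bar E/E)$.

For two anticanonical vectors $m,m'$, the pair
$$\big(\mathrm{HT}(m')/\mathrm{HT}(m),\ [m']/[m]\big)$$
lies in $\widetilde{\mathbb T}(C)$, by (5.1) for $\kappa^p$. If $m$ and $m'$ span the same line modulo $p$, then the pair lies in $\mathbb T^-(C)$, by (5.1) for $\kappa$ on $\mathcal X(\epsilon/p)$.

The group $\mathrm{Gal}(\bar E/E')$ preserves the line spanned by $m_1$ modulo $p$, and it fixes the $\mathfrak p$-component of $m_1$ modulo $p$. By the Weil pairing it also fixes $m_2$ modulo $p$. So it preserves the line spanned by $m_1+m_2$ modulo $p$ as well.

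Hence the pair attached to $m=m_1$ and $m'=m_1+m_2$ is fixed by this group modulo $\mathbb T^-(C)$. Its first entry is $1+z$, and its image in $k_C^g$ is $\mathrm{lt}(z)$, because $pI\subseteq\mathfrak mI$. The fixed field of the group in $k_C$ is the perfect closure of the residue field of $E'$. So Lems. 6.1 and 6.2 give (6.1).

### 6.3. The leading terms

*Proof of Thm. 1.2.* By Props. 2.5 and 5.2, it only remains to contradict (6.1). We now use the notation of §4.1 for $A$, so that $z=\theta(Z)$.

By (3.3), $A$ is a Rapoport point. Modulo $p^{1-\epsilon/p}$, its data $a,b,\partial$ are the Frobenius twists of those of $A'$, and $1-\epsilon/p>\epsilon$. So $a_{0,i}$ has valuation $\epsilon/e$ and leading coefficient $S^{q-1}$, while the other $a_{0,n}$ are units. The residues $\bar b,\bar\partial$ of $b_{0,i},\partial_{0,i}$ lie in $k_0^\times$. For $e\ge2$, so does the residue $\bar a_1$ of $a_{1,i}$.

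For extremal $l$, let $\bar u_l$ be the $i$-component of the residue of $\varpi^{h_l}u_l$. The other components vanish, because for them the inequality in Lem. 4.1(1) is strict. By the same lemma, the leading coefficient $\bar x$ of $x_{0,i}$ lies in $k_0^\times S$, and the residue $\bar\nu$ of $\nu_{0,i}$ lies in $k_0^\times$. Therefore
$$\bar u_0=\frac{\bar\nu\,\bar b}{S^{q-1}\bar x^2}\in k_0^\times S^{-(q+1)}.$$

For $e\ge2$, we compute in the $i$-component of $R_\rho$, modulo the ideal of elements with $v(y_l)+l\rho>0$ for all $l$. We have $x/[x_0]\equiv1$ by Lem. 4.1(2), and $a/[a_0]\equiv1+\pi[a_1/a_0]$. The term $\xi bx'/[a_0x_0]$ vanishes, because $x'_{0,i}\in\mathfrak m$ by (3.1). Thus $\varphi(x)/[a_0x_0]\equiv1+\pi[a_1/a_0]$. Inverting this, we find
$$\bar u_l\in k^\times\bar u_0\,(\bar a_1S^{1-q})^l\subseteq k_0^\times S^{-n_l},\qquad n_l=q+1+l(q-1). \tag{6.2}$$

Let $\upsilon$ run through our basis of $W$, and let $\upsilon^*$ denote the trace-dual basis. By (4.1) and Lem. 2.7(2), an extremal $l$ contributes
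$$c_l\big(\overline{\iota_i(\upsilon^*)}\;\bar u_l\big)^{p^{N_l}},\qquad c_l\in k^\times,\quad N_l=\lfloor w(h_l)\rfloor,$$
to the coordinate of $\mathrm{lt}(z)$ at the basis vector $\pi^{l\bmod e}\upsilon$.

Two extremal indices contribute to the same coordinate only when $\mathfrak p$ is resonant. In that case $N_{l_0}=N_{l_0+e}+1$ and $n_{l_0+e}=pn_{l_0}$, so the two contributions are multiples of the same power of $S$. They do not cancel. Indeed, by (2.3) and (6.2),
$$\bar u_{l_0}^{\,p}/\bar u_{l_0+e}\in k^\times\cdot\bar\partial\,\bar b^{\,p-1}\,\bar a_1^{-(p+1)}.$$
By Lem. 4.4, the right hand side is the $p$-th power of a rational function on $\mathcal Z$ with a pole at $P$. So the ratio does not lie in $k$.

We conclude that
$$\Psi(\mathrm{lt}(z))=\sum_{l=l_0}^{l_0+e-1}\gamma_l\,S^{-n_lp^{N_l}},\qquad\gamma_l\in k_0.$$
The matrix $(\overline{\iota_i(\upsilon^*)})_{i,\upsilon}$ is invertible, and so are its Frobenius twists. Since $\Psi\ne0$, we can choose $\mathfrak p$ and $i$ so that some $\gamma_l\ne0$.

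The $n_l$ are proportional to the $h_l$, so $n_{l_0}\le n_l<pn_{l_0}$ in this range. Their prime-to-$p$ parts are therefore distinct. Modulo elements $\eta^p-\eta$, the sum is thus equal to a non-zero polynomial in $S^{-1}$ all of whose exponents are prime to $p$. Such a polynomial has a pole of order prime to $p$, so it is not of the form $\eta^p-\eta$ in $k_0(S)$. The same then holds in the purely inseparable extension $\Omega$. This contradicts (6.1). ∎

### 6.4. Arithmetic Hilbert modular forms

A weight for $G$ is a pair of characters $(w_\kappa,t_\kappa)$ of $\mathcal O_p^\times$ and $\mathbb Z_p^\times$. It induces the weight $\kappa=w_\kappa^2\cdot(t_\kappa^{-1}\circ N_{F/\mathbb Q})$ for $G^*$.

Let $\mathrm{pr}:\mathcal X\to\mathcal X_G$ be the quotient by the finite group $\Delta$ through which the totally positive units act on polarisations. As in [AIP2, §8], we take the tame level to be such that $\Delta$ acts freely on a toroidal integral model. The $w_\kappa$-twisted action of [BHW, Defn. 9.4] makes sense on the sheaves of Defn. 5.1. Following [BHW, Lem. 9.6], we put
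$$\omega_G^\kappa=(\mathrm{pr}_*\omega^\kappa)^\Delta,\qquad\omega_G^{\kappa,+}=(\mathrm{pr}_*\omega^{\kappa,+})^\Delta.$$

**Corollary 6.3.** *Thms. 1.2 and 1.3 hold for $\omega_G^\kappa$ and $\omega_G^{\kappa,+}$ on $\mathcal X_G(\epsilon)$, with all conditions imposed on the induced weight $\kappa$.*

*Proof.* The line bundle, its Frobenius structure and its Hecke action descend along the étale torsor $\mathrm{pr}$. The comparison on the region (1.2) is [BHW, Thm. 9.12]. Conversely, an extension on $\mathcal X_G(\epsilon)$ pulls back to an extension on $\mathcal X(\epsilon)$.

As in §5.2, the integral sheaf is invertible exactly when, at every point, a generator of the line bundle has absolute value in the value group of that point. Since $\mathrm{pr}$ extends to a finite étale map of proper integral models, it preserves value groups. So the condition is the same for $G$ as for $G^*$. ∎
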